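\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observe}[theorem]{Observation}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Steering a random walk without a map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walker on a graph moves to a random neighbor at each step, except that with probability $\eps$ a controller picks the move. Bukh and Dubroff proved that a controller who knows the graph can make the walk cover it in almost linear time. We prove that this knowledge is unnecessary. A single strategy, which sees only the edges at vertices already visited, covers every connected $n$-vertex graph $G$ in $e(G)\,n^{o(1)}$ expected steps. We also answer a question of Bukh and Dubroff by showing that the obvious strategy of this kind, a bias toward the nearest unvisited vertices, can be polynomially slower on graphs of bounded degree.
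\end{abstract}

\paragraph{Exploring an unknown graph.}
There are two classical ways to explore a graph that is not known in advance. Depth-first search takes linear time, but needs control of every move. The simple random walk needs no control and takes $O(n\,e(G))$ steps \cite{AKLLR}, where $n$ and $e(G)$ are the numbers of vertices and edges. It is quadratic already on a path. This paper shows that control of an arbitrarily small fixed fraction of the moves, selected at random, suffices for a time almost linear in $e(G)$.

\paragraph{Steered walks.}
In the \emph{$\eps$-time biased random walk} ($\eps$-TBRW), each step goes to a uniformly random neighbor with probability $1-\eps$. Otherwise a controller, who sees the history of the walk, selects the neighbor. Equivalently, at a vertex $x$ the controller may prescribe any distribution that gives each neighbor probability at least $(1-\eps)/\deg x$. The model is due to Azar, Broder, Karlin, Linial and Phillips \cite{ABKLP}, and history-dependent controllers were introduced in \cite{GHSS,HSS}.

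For fixed $\eps$, Olesker-Taylor, Sauerwald and Sylvester \cite{OSS} showed that bounded-degree regular expanders can be covered in $O(n)$ expected steps. Bukh and Dubroff \cite{BD} obtained the bound $\Delta n^{1+o(1)}$ for all graphs of maximum degree $\Delta$, and Tung and Ueltzen \cite{TU} improved it to $O(\Delta n\log^3n)$. The last two strategies begin by decomposing the entire graph, so they cannot be used to explore it.

Call an edge \emph{known} once one of its ends has been visited, and call the ends of known edges known as well. A strategy is \emph{online} if it uses only the history of the walk, the known edges, and private randomness. In particular, it is not told $n$. As far as we are aware, no online strategy was known to cover all bounded-degree graphs in $o(n^2)$ steps for small $\eps$. (Search with randomly corrupted moves has also been studied on the grid, in a model with instructions fixed in advance \cite{MU}.)

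\paragraph{New results.}
There is a natural online strategy. Let $U$ be the current set of unvisited vertices, and leave along an edge $e$ with probability proportional to $(1-\eps)^{\dist(e,U)}$. This is the bias toward $U$ used in \cite{OSS,BD}, with $U$ updated at every step. We call it the \emph{naive strategy}. Bukh and Dubroff asked if biasing toward the closest unvisited vertices gives cover time $n^{1+o(1)}$. It does not.

\begin{theorem}\label{thm:naive}
For all $\eps,\gamma\in(0,1)$ there is $\Delta$ such that, for infinitely many $n$, some $n$-vertex graph of maximum degree at most $\Delta$ has a starting vertex from which the naive strategy has expected cover time at least $n^{3/2-\gamma}$.
\end{theorem}

Our main result is that another online strategy does achieve the bound they asked about. Throughout, graphs are finite and connected, and logarithms are binary.

\begin{theorem}\label{thm:main}
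There is an absolute constant $C$ with the following property. For every $\eps\in(0,1]$ there is an online strategy for the $\eps$-TBRW whose expected cover time, on every $n$-vertex graph $G$ and from every starting vertex, is at most
\[\eps^{-5}\,2^{C\log^{2/3}n}\,e(G).\]
\end{theorem}

So for fixed $\eps$, an unknown graph of bounded average degree can be explored in $n^{1+o(1)}$ steps, and the exponent is optimal. We do not know if the factor $2^{C\log^{2/3}n}$ can be made polylogarithmic, or constant. Our controller remembers everything it has seen. It would be interesting to have a comparable bound for a local rule, such as the one proposed by Avin and Krishnamachari \cite{AK}.

\paragraph{Proof idea and the main lemma.}
Let $\ell(x)$ be the local time of the walk at $x$. The net number of crossings of an edge $xy$ is $\ell(x)-\ell(y)$ plus an error, which comes from noise and from steering. These net numbers form a flow of value at most one. If the error were a circulation plus the gradient of a small function, then $\ell$ would be nearly harmonic, and hence nearly constant. Since $\ell$ vanishes at unvisited vertices, it would stay small until the graph is covered.

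The error can be brought into this form when effective resistances are small. To reduce them, the controller adds virtual edges, called \emph{links}, which it simulates by steering along paths. The difficulty is that it can follow a path only after the surroundings of the path have been explored. We break this circle by induction on the value of the local time. Above the $j$th threshold, a small perturbation of $\ell$ is essentially harmonic away from a set of \emph{pins}. Where pins are few, this forces $\ell$ to be almost constant. The surroundings of the pins have then been explored, the pins can be linked, and far fewer pins are needed above the next threshold. Eventually no pins remain, and the local time can rise no further. This yields the following statement.

\begin{proposition}\label{prop:run}
There is an absolute constant $n_0$ such that for $n\ge\max(n_0,1/\eps)$ there is an online strategy with a stopping rule, called a \emph{run}, that has these properties on every graph $G$, of any size.
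\begin{enumerate}[label=\alph*)]
\item Its expected number of steps is at most $\eps^{-4}2^{O(\log^{2/3}n)}e(G)$.
\item With probability at least $1/2$, it ends with $G$ covered or with more than $n$ vertices known.
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} follows by doubling. Start with $n=\max(n_0,\lceil1/\eps\rceil)$, and perform runs, each from scratch, until one of them covers $G$. Double $n$ whenever a run sees more than $n$ vertices. Each value of $n$ is used at most twice in expectation. There are $O(\log\abs{V(G)})$ values, and none exceeds both the initial value and $2\abs{V(G)}$. Since $2^{O(\log^{2/3}(1/\eps))}=O(1/\eps)$, the bound follows.

Several ingredients are borrowed. Confining a walk by exponentially decaying weights comes from \cite{OSS,BD}. Shortcuts organized by effective resistance appear in algorithms for random spanning trees \cite{MST,Schild}. Bansal and Feldheim \cite{BF} use small biases along flows at many scales to balance loads on a known graph. Lemma~\ref{lem:energy} is a form of Caccioppoli's inequality, and Lemma~\ref{lem:RM}(a) is the Rademacher--Menshov inequality.

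\section{The naive strategy}

We build many gates that carry the walk from a place $A$ to a place $B$. The way back is short in the graph metric, but slow for the walk.

\begin{proof}[Proof of Theorem~\ref{thm:naive}]
Let $q\eqdef1-\eps$, and fix an integer $D\ge2$ with $qD\ge D^{1-\gamma/2}$. Let $d\to\infty$, let $N\eqdef D^d$, and let $h$ be a sufficiently large constant multiple of $d$. The graph consists of \emph{sites} joined by internally disjoint paths, called \emph{corridors}. The sites are two complete $D$-ary trees $A,B$ of depth $d$, a graph $\Sigma$ made of two more such trees glued along their leaves, and single vertices $x_1,\dots,x_N$. Corridors of length $100h$ join one root of $\Sigma$ to the root of $A$, and the other to the root of $B$. The vertex $x_i$ is joined to the $i$th leaf of $B$ by two corridors of length $10^4h$, and to the $i$th leaf of $A$ by one corridor of length $10^5h$. These three corridors form a \emph{gate}. Degrees are bounded, and $n=\Theta(N\log N)$. We start at the root of $B$ and watch the first $n^2$ steps.

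While $U$ is fixed the walk is reversible. So its probability of going from $x$ to $y$ in a given number of steps is $O(q^{\dist(y,U)-\dist(x,U)})$. By a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:noclimb}
\text{the distance from the walk to $U$ never grows by more than $h$ while $U$ is unchanged.}
\end{equation}
Call a corridor \emph{intact} if each of its visited vertices is at distance less than $3h$ from one of its ends, and \emph{spent} if it is entirely visited. The following are consequences of \eqref{eq:noclimb}.
\begin{enumerate}[label=(\roman*)]
\item Once the walk has advanced distance $3h$ into an intact corridor, it continues until the corridor is spent. Indeed, it stays within $h+1$ of $U$, so it cannot cross the visited stretch behind it. We say that it \emph{takes} the corridor.
\item If the walk is within $3h$ of a site that has an intact corridor, then it stays within $20h$ of the site until it takes such a corridor. Indeed, points within $3h$ of the site are within $7h$ of $U$.
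\item Suppose that some corridor is intact. Then points within $3h$ of $A\cup B$ are within $300h$ of $U$, so from there the walk cannot reach any $x_i$ through a spent corridor. Similarly, from within $3h$ of $x_i$ it cannot reach $A$ through a spent corridor.
\end{enumerate}

A gate is \emph{fresh} if all its corridors are intact, and \emph{loaded} if only its corridor to $A$ is intact. As long as intact corridors remain, (i)--(iii) leave three ways to pass through a gate.
\begin{itemize}
\item The walk enters a fresh or loaded gate from $A$. It then comes out at $B$.
\item The walk enters a fresh gate from $B$, and at $x_i$ takes one of the other two corridors. Either it returns to $B$ and leaves the gate loaded (\emph{heads}), or it comes out at $A$ (\emph{tails}).
\item The walk enters a gate that is not fresh from $B$. It does so by the only intact corridor of that gate, and returns to $B$.
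\end{itemize}
In the second case the two corridors are symmetric until the walk advances $3h$ along one of them or retreats $20h$ along the third. Such a retreat violates \eqref{eq:noclimb}, and we toss an auxiliary coin if it happens. So the outcomes form an initial segment of a sequence of independent fair coins.

Suppose that there have been $m_+$ heads and $m_-$ tails when the last fresh gate has been used. Until then, by (ii), the walk got from $B$ to $A$ only through tails, and at most once through $\Sigma$. So at most $m_-+1$ gates were entered from $A$. It follows that $N/3\le m_++m_-\le N$, and that at least $m_+-m_--1$ gates are loaded. By Donsker's theorem, with probability bounded away from zero, heads lead by at least $\sqrt N$ throughout tosses $N/3$ to $N$. Between any two of the loaded gates the walk has to return from $B$ to $A$, and it can now do this only through $\Sigma$. Hence, with probability bounded away from zero, it does not cover the graph during the steps we watch before crossing $\Sigma$ at least $\sqrt N-2$ times.

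Between the middle layer of $\Sigma$ and a root, a step toward the middle is at least $qD$ times as likely as a step away from it. By the gambler's ruin estimate, an excursion from the middle layer reaches a root with conditional probability at most $(qD)^{1-d}=O(N^{\gamma/2-1})$. The expected number of crossings in $N^{3/2-3\gamma/4}$ steps is thus $o(\sqrt N)$. By Markov's inequality the expected cover time is $\Omega(N^{3/2-3\gamma/4})$, which exceeds $n^{3/2-\gamma}$ for large $d$.
\end{proof}

\section{Proof of Proposition~\ref{prop:run}}

From now on $n\ge\max(n_0,1/\eps)$, with $n_0$ large. The notation $\lesssim$ hides absolute constants, and $o(\cdot)$ refers to $n\to\infty$, uniformly in $\eps$ and $G$. Put
\[
\lambda\eqdef\lceil\log^{1/3}n\rceil,\qquad \beta\eqdef2^\lambda,\qquad k\eqdef\beta^\lambda,\qquad n_j\eqdef nk^{-j/2},
\]
and let $J\le3\lambda$ be the least integer with $n_J<1$. Note that $\beta$ exceeds every fixed power of $\log n$. The distances that we use are
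\[
L\eqdef\lceil40\eps^{-1}\log n\rceil,\qquad \rho_j\eqdef\beta^{10j}k/\eps,\qquad \rho\eqdef\rho_J,\qquad r_{j,i}\eqdef200^i\beta^2\rho_j .
\]
They satisfy $L\le\rho_0$, $\;2r_{j,\lambda}\le\rho_{j+1}$ and $\rho\le k^{31}/\eps$. The thresholds for local time are
\[
\theta\eqdef k^4\rho^2,\qquad \delta\eqdef k^7\rho^3,\qquad s_j\eqdef(10\lambda+6)j\delta,\qquad a_j\eqdef s_j-3\delta,\qquad T\eqdef a_J .
\]
They satisfy
\begin{equation}\label{eq:param}
\theta^2=k\rho\delta,\qquad \delta=k^3\rho\theta,\qquad T\lesssim\lambda^2\delta,\qquad T\le k^{101}\eps^{-3}\le n^4 .
\end{equation}

A \emph{flow} is an antisymmetric function on oriented edges, extended by zero to edges that are absent. Inner products count each edge once. We write $\one_e$ for the unit flow along $e$, and $\nabla f(xy)\eqdef f(x)-f(y)$. A \emph{circulation} is a flow orthogonal to all gradients. All edges have unit resistance. We use the standard facts \cite[Chapter 2]{LP} that effective resistance $R$ is a metric, that adding edges does not increase it, and that
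\begin{equation}\label{eq:res}
R(x,y)=\max_f\frac{(f(x)-f(y))^2}{\norm{\nabla f}^2}=\min\bigl\{\norm p^2:p\text{ is a unit flow from $x$ to $y$}\bigr\}.
\end{equation}

\paragraph{The auxiliary walk.}
The controller simulates a continuous-time walk $(X_t)$. The \emph{level} $\ell(x)$ of a vertex is the time that this walk has so far spent at $x$. We usually omit $t$ from the notation. The walk moves along known edges of $G$, which have \emph{order} $0$, and along extra edges called \emph{links}, which have orders $1,\dots,J$. Let $N_j$ be the current multigraph of edges of order at most $j$, and let $R_j$ be its resistance metric. Edges are never removed.

When the walk is at $x$, it jumps along an incident edge of order $i$ at rate $0$ if $\ell(x)<s_i$, and at rate $1+\alpha$ otherwise. The \emph{correction} $\alpha\in[-\eps/2,\eps/2]$ is specified below.

\paragraph{Pins and links.}
Every vertex is \emph{promoted at order $0$} when it becomes known, and we set $\pi_0(x)\eqdef x$. Let $W_j$ be the set of vertices promoted so far at some order that is at least $j$. Its elements are the \emph{$j$-pins}. Suppose that $1\le j<J$ and that $x$ reaches level $a_j$. If some $w\in W_j$ has $R_j(x,w)\le\rho_j$, we set $\pi_j(x)\eqdef w$. If not, $x$ is \emph{promoted at order $j$}, and $\pi_j(x)\eqdef x$. Thus $W_J=\emptyset$, and for $j<J$,
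\begin{equation}\label{eq:near}
R_j(x,\pi_j(x))\le\rho_j\quad\text{for every known $x$ with }\ell(x)\ge a_j .
\end{equation}

A link of order $j+1$ joins two vertices $w,w'$ that were promoted at order $j$. It comes with a \emph{route}, which is a path from $w$ to $w'$ in $G$. Its \emph{collar} is the set of vertices within distance $L$ of the route in $G$. At every moment, we add links one at a time for as long as there is one that satisfies these conditions.
\begin{enumerate}[label=(L\arabic*)]
\item Both $w$ and $w'$ have level less than $s_{j+1}$, and links of order $j+1$ do not yet connect them.
\item Every vertex of the collar has been visited.
\item For some $r\in\{r_{j,0},\dots,r_{j,\lambda-1}\}$, the collar is within $R_{j+1}$-distance $54r$ of $w$, and at most $k$ elements of $W_j$ are within $R_{j+1}$-distance $162r$ of $w$.
\end{enumerate}
The conditions can be checked online. By (L1), the links of each order form a forest.

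\begin{observe}\label{obs:collar}
The collar of a link of order $j$ is within $R_j$-distance $\rho_j$ of each end of the link. Every vertex lies in at most $J\lambda k$ collars.
\end{observe}
\begin{proof}
The first claim follows from (L3). For the second, fix $z$, $j$ and $r$, and consider the links of order $j+1$ that were added with this $r$ and have $z$ in their collar. Their ends are within $108r$ of $z$. When the last of them, $ww'$, was added, all these ends were therefore within $162r$ of $w$. So these links form a forest on at most $k$ vertices.
\end{proof}

\paragraph{Splitting the noise.}
For an edge $xy$ of order $i$, let $F(xy)$ be the number of jumps along it from $x$ to $y$, minus the number from $y$ to $x$. Then $\langle F,\nabla f\rangle=f(X_0)-f(X_t)$ for every $f$. Both ends have level at most $s_i$ when the edge appears. Hence
\begin{equation}\label{eq:flow}
F(xy)=(\ell(x)-s_i)_+-(\ell(y)-s_i)_++S(xy)+M(xy),
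\end{equation}
where $M(xy)$ is a martingale and $S(xy)$ is the integrated correction for jumps from $x$ to $y$, minus that for jumps from $y$ to $x$.

For $0\le j<J$, form $N_j^+$ from $N_j$ by adding a \emph{ground} vertex $o$ and an edge $wo$ for every $w\in W_j$. The walk never uses these edges. Let $Q_j$ be the orthogonal projection onto the circulations of the current graph $N_j^+$. For $e\in N_j$, define the function $u_j^e$ by
\[\one_e-Q_j\one_e=\nabla u_j^e\ \text{ on }N_j^+,\qquad u_j^e(o)=0 .\]
While $W_j=\emptyset$ there is a free additive constant, which plays no role. Let $u_j^e\eqdef0$ if $e\notin N_j$ or $j=-1$, and let $v_j^e\eqdef u_j^e-u_{j-1}^e$. Starting from $Z_{-1}\eqdef0$, define
\[
Y_j\eqdef\int Q_j\,dM,\qquad
Z_j(x)\eqdef Z_{j-1}(x)+\sum_e\int\zeta_j(x)\,v_j^e(x)\,dM(e),\qquad
\psi_j\eqdef\ell+Z_j .
\]
The integrals run up to the current time, and the integrands are left limits. Here $\zeta_0$ is the indicator of the known vertices, and for $j\ge1$,
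\[\zeta_j\eqdef\min\bigl(1,(\psi_{j-1}-a_j-\delta)_+/\delta\bigr).\]
Since $N_j^+$ only grows, $Y_j$ is a circulation on $N_j^+$. Finally, put
\[
P_j\eqdef\nabla Z_j+Y_j-M\ \text{ on }N_j,\qquad\qquad A_j\eqdef P_j-P_{j-1}\ \text{ on }N_{j-1}\quad(j\ge1).
\]
The controller can compute all these quantities.

We say that a \emph{failure} occurs if
\begin{enumerate}[label=(F\arabic*)]
\item one of the numbers $\abs{M(e)}$, $\abs{Y_j(e)}$, $\abs{Z_j(x)}$ is at least $\theta$ (for $Y_j$, ground edges included), or
\item $\norm{A_j}^2\ge\theta^2n_{j-1}$ for some $1\le j<J$.
\end{enumerate}
The auxiliary walk stops at the first time $\tau$ at which $G$ is covered, more than $n$ vertices are known, some level reaches $T$, or a failure occurs.

\paragraph{The corrections.}
Before $\tau$, we have $\zeta_j(x)=0$ if $\ell(x)\le a_j$, and $\zeta_j(x)=1$ if $x$ is known and $\ell(x)\ge s_j$. In the latter case the definition telescopes to $dZ_j(x)=\sum_eu_j^e(x)\,dM(e)$. Consequently,
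\begin{equation}\label{eq:frozen}
P_j(e)\text{ stays constant once both ends of $e\in N_j$ have level at least }s_j .
\end{equation}
The corrections move $S(e)$ to this constant. Consider the first moment at which $e\in N_j$ exists and has both ends at level at least $s_j$. Write $e=xy$ with $\ell(x)=s_j$, and let $\alpha$ be the value of $(P_j-S)(xy)/\delta$ at that moment. We use the correction $\alpha$ for jumps from $x$ along $e$ while $s_j\le\ell(x)<s_j+\delta$. We do this for every $j<J$ and $e\in N_j$, and all other corrections are zero.

The adjustment for $j$ is finished when both ends have reached $s_j+\delta$, which is before the adjustment for $j+1$ starts. Since $\abs{P_j}\le4\theta$, we have $\abs S\le4\theta$ and $\abs\alpha\le8\theta/\delta\le\eps/2$, as promised.

This completes the description of the auxiliary walk. We prove the next two lemmas in Sections~\ref{sec:levels} and~\ref{sec:fail}.

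\begin{lemma}\label{lem:levels}
Before time $\tau$, every level is less than $T-\delta$.
\end{lemma}

\begin{lemma}\label{lem:fail}
The probability that a failure occurs by time $\tau$ is $o(1)$.
\end{lemma}

\paragraph{Simulation.}
It remains to carry out the jumps with an $\eps$-TBRW.

\begin{lemma}\label{lem:link}
Starting at one end of a link with collar $K$, the controller can steer so that the walk reaches the other end before leaving $K$ with probability at least $1-n^{-10}$. The expected time until it does one or the other is at most $4\eps^{-1}\sum_{x\in K}\deg x$.
\end{lemma}
\begin{proof}
Direct the route from the starting end $w$ to the other end $w'$, and let $d(x)$ be the distance from $x$ to the route in the known graph. Give each known arc $x\to y$ the weight $(1-\eps/2)^{\min(d(x),d(y))}$, and add $\eps/2$ if it is a forward arc of the route. Move with probabilities proportional to the outgoing weights. At a vertex of $K$ all edges are known, and the ratio of any two outgoing weights is at least $1-\eps$. So this is a legal strategy.

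Let $\nu(x)$ be the total outgoing weight at $x$. It equals the total incoming weight for $x\ne w,w'$, and exceeds it by $\eps/2$ at $w$. Thus $2\nu/\eps$ is a nonnegative supersolution of the equations for the expected numbers of visits before stopping, and so it bounds these numbers. Since $\nu(x)\le2\deg x$, the time bound follows. The expected number of steps out of $K$ is at most $2\eps^{-1}n^2(1-\eps/2)^L\le n^{-10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
The controller samples privately when the next jump occurs, whether it uses a link, and if so which one. Given that a jump from $x$ uses an edge of $G$, each neighbor has probability at least $\frac{1-\eps/2}{(1+\eps/2)\deg x}\ge\frac{1-\eps}{\deg x}$. Such a jump is therefore one step of the $\eps$-TBRW. A jump along a link is performed by Lemma~\ref{lem:link}. The run ends at time $\tau$, or earlier if the walk leaves a collar.

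Rates are at most $2$ and levels are at most $T$, so the total jump intensity of each edge is at most $4T$. By Lemma~\ref{lem:link} and Observation~\ref{obs:collar}, the expected number of steps is at most
\[4T\,e(G)+4T\cdot4\eps^{-1}\cdot J\lambda k\cdot2e(G)\le k^{103}\eps^{-4}e(G).\]
This proves (a). There are at most $Jn$ links, so the walk leaves a collar with probability at most $4TJn\cdot n^{-10}=o(1)$. Part (b) now follows from Lemmas~\ref{lem:levels} and~\ref{lem:fail}.
\end{proof}

\section{The levels stay low}\label{sec:levels}

This section is deterministic, and all times in it are before $\tau$. In particular, some vertex is unvisited.

Fix $0\le j<J$. For $e\in N_j$, let $D_j(e)$ be the sum of $\abs{A_i(e)}$ over those $i>j$ for which both ends of $e$ have reached level $s_i$. The \emph{weight} of a vertex measures how far $\psi_j$ may be from harmonic there:
\[
\mu_j(x)\eqdef\one[x=X_0]+\one[x\in W_j]+\#\{\text{links of order $>j$ at $x$}\}+\theta^{-2}\sum_{e\in N_j,\ e\ni x}D_j(e)^2 .
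\]
By \eqref{eq:frozen}, weights do not decrease with time. Let $p_j$ be the number of promotions so far at orders at least $j$. It bounds both $\abs{W_j}$ and the number of links of order greater than $j$. Since (F2) has not occurred, $\norm{D_j}\le\theta\sum_{i\ge j}\sqrt{n_i}\le2\theta\sqrt{n_j}$. Hence
\begin{equation}\label{eq:total}
\sum_x\mu_j(x)\le3p_j+9n_j .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $h\ge s_j+2\delta$, let $g\eqdef(\psi_j-h)_+$, and let $\Omega\eqdef\{g>0\}$. Given a real function $\chi$ on the vertices, let $\chi^*(e)$ be the maximum of $\abs\chi$ over the ends of $e$ that lie in $\Omega$, or $0$ if there are none. Then
\[
\sum_{e\in N_j}\Bigl(\chi^*(e)^2\,\nabla g(e)^2+\nabla(\chi g)(e)^2\Bigr)
\lesssim T^2\sum_{e\subseteq\Omega}\nabla\chi(e)^2+\theta T\sum_{x\in\Omega}\mu_j(x)\chi(x)^2,
\]
where the first sum on the right includes edges of all orders.
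\end{lemma}
\begin{proof}
Note that $0\le g\le T$. Let $f\eqdef\chi^2g$, and let $\Phi\eqdef F-Y_j$ on the edges of $N_J$. As $Y_j$ is a circulation on $N_j^+$,
\begin{equation}\label{eq:test}
\langle\Phi,\nabla f\rangle=f(X_0)-f(X_t)+\sum_{w\in W_j}Y_j(wo)f(w)\le\theta T\sum_{x\in\Omega}\mu_j(x)\chi(x)^2 .
\end{equation}
Only edges that meet $\Omega$ contribute to the left side. Orient such an edge $e=xy$ so that $g(x)\ge g(y)$. We claim that
\begin{equation}\label{eq:edge}
\Phi(e)=c\,\nabla g(e)+\kappa+\eta,\qquad\text{where $\kappa\ge0$, and $\kappa=0$ if $y\in\Omega$}.
\end{equation}
Here $c=1$ and $\abs\eta\le D_j(e)$ if $e\in N_j$, whereas $0\le c\le1$ and $\abs\eta\le7\theta$ if $e\notin N_j$. To prove this, note that $\ell(x)\ge s_j+\delta$, and that $\nabla\psi_j(e)\ge\nabla g(e)$, with equality if $y\in\Omega$. We use \eqref{eq:flow} in three cases.
\begin{itemize}
\item If $e\in N_j$ and $\ell(y)\ge s_j+\delta$, then $\Phi(e)=\nabla\psi_j(e)+(S-P_j)(e)$. The adjustment of $S(e)$ to $P_j(e)$ is finished, and later adjustments have moved it by at most $D_j(e)$.
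\item If $e\in N_j$ and $\ell(y)<s_j+\delta$, then $y\notin\Omega$ and $\Phi(e)\ge\ell(x)-s_j-\delta-6\theta\ge g(x)$.
\item If $e\notin N_j$, then $\Phi(e)=c\nabla\ell(e)+S(e)+M(e)$ for some $c\in[0,1]$. This is within $7\theta$ of $c\nabla\psi_j(e)$.
\end{itemize}

Let $\sigma\eqdef T\abs{\nabla\chi(e)}$ if $y\in\Omega$, and $\sigma\eqdef0$ otherwise. Dropping $e$ from the notation, we have
\[\abs{\nabla f-\chi^{*2}\nabla g}\le2\chi^*\sigma,\qquad \kappa\nabla f\ge0,\qquad \abs{\nabla(\chi g)}\le\chi^*\nabla g+\sigma .\]
So \eqref{eq:edge} and the AM--GM inequality give
\[
\Phi\,\nabla f\ge
\begin{cases}
\tfrac12\chi^{*2}(\nabla g)^2-O\bigl(D_j^2\chi^{*2}+\sigma^2\bigr)&\text{if }e\in N_j,\\[2pt]
-O\bigl(\theta T\chi^{*2}+\sigma^2\bigr)&\text{if }e\notin N_j .
\end{cases}
\]
Sum over the edges, and use \eqref{eq:test} and the definition of $\mu_j$.
\end{proof}

The next lemma is the heart of the proof. It says that a vertex can rise only if much weight gathers near it. Write $B_t(x,r)$ for the closed ball in the metric $R_{j+1}$ at time $t$. These balls grow with $t$.

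\begin{lemma}\label{lem:growth}
Let $0\le i\le\lambda$. If $\ell(y)\ge s_j+(10i+2)\delta$ at time $t$, then $B_t(y,r_{j,i})$ meets $W_{j+1}$ or has total $\mu_j$-weight at least $\beta^i$.
\end{lemma}
\begin{proof}
Write $\pi$ for $\pi_j$. We use induction on $i$, for all times at once. For $i=0$ the ball contains $\pi(y)$, by \eqref{eq:near}. Let $i\ge1$, and put $r\eqdef r_{j,i-1}$ and $b\eqdef s_j+(10i-8)\delta$. Suppose for a contradiction that at time $t$ we have $\ell(y)\ge b+10\delta$, and yet
\begin{equation}\label{eq:light}
B_t(y,200r)\text{ avoids $W_{j+1}$ and has weight less than }\beta^i\le k .
\end{equation}

\medskip
\textsc{Step 1: levels near $y$ have always varied slowly.}
Fix $t'\le t$ and a vertex $x\in B_t(y,r)$ that is known at time $t'$. In this step everything is evaluated at time $t'$. The ball $B_{t'}(x,199r)$ inherits both properties in \eqref{eq:light}. Let $g$ and $\Omega$ be as in Lemma~\ref{lem:energy}, with $h=b+\delta$. We construct a function $\chi$ with values in $[0,1]$, equal to $1$ on $B_{t'}(x,2r)$ and to $0$ outside $B_{t'}(x,52r)$, such that
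\begin{equation}\label{eq:flat}
\sum_{e\in N_j}\nabla(\chi g)(e)^2=o(\delta^2/\rho_j).
\end{equation}

Take a maximal subset of $\Omega\cap B_{t'}(x,53r)$ with pairwise distances greater than $2r$. Its points have level at least $b$. By induction, the balls of radius $r$ around them, which are disjoint, each have weight at least $\beta^{i-1}$. So there are fewer than $\beta$ points. For each such point $z$ with $R_{j+1}(x,z)\ge50r$, use \eqref{eq:res} to choose $\omega_z$ with $\omega_z(x)=1$, $\omega_z(z)=0$, and $\norm{\nabla\omega_z}^2\le1/(50r)$ on $N_{j+1}$. Again by \eqref{eq:res}, the values of $\omega_z$ at two points within distance $2r$ differ by at most $1/5$.

Let $\chi_0$ be $2\min_z\omega_z-\frac12$ truncated to $[0,1]$, or the constant $1$ if there is no such $z$. Then $\chi_0=1$ on $B_{t'}(x,2r)$. By maximality, $\chi_0$ vanishes at all points of $\Omega$ whose distance from $x$ is in $(52r,53r]$. Let $\chi$ agree with $\chi_0$ on $B_{t'}(x,52r)$ and vanish elsewhere. On edges of $N_{j+1}$ inside $\Omega$ we have $\abs{\nabla\chi}\le\abs{\nabla\chi_0}$. Links of higher order have both ends in $W_{j+1}$, where $\chi=0$. Hence $\sum_{e\subseteq\Omega}\nabla\chi(e)^2\lesssim\beta/r$. By Lemma~\ref{lem:energy}, the left side of \eqref{eq:flat} is $O(T^2\beta/r+\theta Tk)$. Now \eqref{eq:flat} follows from $r\ge\beta^2\rho_j$ and \eqref{eq:param}.

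\medskip
\textsc{Step 2: neighboring pins are linked.}
Let $xx'$ be an edge of $N_j$ whose ends lie in $B_t(y,r)$ and have level at least $b+5\delta$ at time $t$. We claim that $\pi(x)$ and $\pi(x')$ are in the same tree of the forest of links of order $j+1$.

Say that $x$ reached level $b+5\delta$ first, at time $t'$. The edge existed by then, because it appeared when both levels were at most $s_j$. We work at time $t'$, with $f\eqdef\chi g$ from Step 1. We have $f(x)=(4+o(1))\delta$. By \eqref{eq:res} and \eqref{eq:flat}, the function $f$ varies by $o(\delta)$ over $R_j$-distance $2\rho_j$. So every vertex within $R_j$-distance $2\rho_j$ of $x$ has level $b+(5+o(1))\delta$, which lies between $s_j$ and $s_{j+1}$. This applies to $x'$, so $\pi(x')$ is already defined. It then applies to $\pi(x)$ and $\pi(x')$. These two pins are not in $W_{j+1}$, so they were promoted at order $j$.

Let $U$ be the component of $x$ in the subgraph of $N_j$ induced by $\{f>2\delta\}$. On each edge of $N_j$, the function $(f-2\delta)\one_U$ varies by no more than $f$ does. So it too varies by $o(\delta)$ over distance $2\rho_j$, and therefore $\pi(x),\pi(x')\in U$. Moreover, all vertices within distance $L$ of $U$ in $G$ have been visited. Otherwise a path of at most $L\le\rho_j$ known edges would join $U$ to a vertex where $f=0$.

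Take a path from $\pi(x)$ to $\pi(x')$ in $N_j[U]$, replace its links by their routes, and erase loops. By Observation~\ref{obs:collar} and the previous paragraph, the collar of the resulting route is entirely visited and lies within distance $\rho_j$ of $U\subseteq B_{t'}(x,52r)$. So it lies in $B_{t'}(\pi(x),54r)$. By \eqref{eq:light}, fewer than $k$ elements of $W_j$ lie in $B_{t'}(\pi(x),162r)$. Thus, if the two pins were in different trees, (L1)--(L3) would hold for a link that has not been added. This proves the claim.

\medskip
\textsc{Step 3: the region around $y$ is too small to be so high.}
We return to time $t$. Let $\mathcal T$ be the tree of links of order $j+1$ that contains $\pi(y)$. It has fewer than $k$ vertices, since otherwise $k$ of them would be within distance $\rho_j+k\le r$ of $y$, contrary to \eqref{eq:light}.

Now define $g$ and $\Omega$ with $h=b+6\delta$, and let $K$ be the component of $y$ in $N_{j+1}[\Omega]$. We claim that $\pi(K)\subseteq\mathcal T$ and $K\subseteq B_t(y,r)$. Suppose that $x\in K$ has $\pi(x)\in\mathcal T$. Then $R_{j+1}(y,x)\le2\rho_j+k\le r-1$, so each neighbor $x'\in K$ of $x$ is in $B_t(y,r)$. If the edge $xx'$ is in $N_j$, then $\pi(x')\in\mathcal T$ by Step 2. If it is a link of order $j+1$, then $\pi(x)=x$ and $\pi(x')=x'$, with the same conclusion. The claim follows by induction along paths from $y$.

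Since $K$ avoids $W_{j+1}$, no edge of any order joins $K$ to $\Omega\setminus K$. Lemma~\ref{lem:energy} with $\chi=\one_K$ gives
\[\sum_{e\in N_j}\nabla(g\one_K)(e)^2\lesssim\theta Tk .\]
Follow a shortest path in $G$ from $y$ to an unvisited vertex, and let $z$ be its first vertex outside $K$. The vertices before $z$ have fewer than $k$ distinct pins, and the pins of consecutive vertices are within $R_j$-distance $2\rho_j+1$. So $R_j(y,z)\lesssim k\rho$. The function $g\one_K$ is at least $3\delta$ at $y$ and is $0$ at $z$. By \eqref{eq:res} and \eqref{eq:param},
\[\delta^2\lesssim\theta Tk^2\rho=T\delta/k=o(\delta^2),\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
For every $j<J$ we have $p_j\le Jn_j$ and $\sum_x\mu_j(x)\le12Jn_j$.
\end{lemma}
\begin{proof}
To each vertex $y$ promoted at order $j+1$, assign the ball $B_t(y,r_{j,\lambda})$ at the time $t$ when $y$ reached level $s_j+(10\lambda+2)\delta=a_{j+1}-\delta$. This ball avoided $W_{j+1}$ at that time, or else $y$ would not have been promoted. By Lemma~\ref{lem:growth}, it has weight at least $k$. The balls of different $y$ are disjoint, since $2r_{j,\lambda}\le\rho_{j+1}$ and an intersection would have prevented the later promotion. By \eqref{eq:total}, there are at most $(3p_j+9n_j)/k$ promotions at order $j+1$. This bound is nonincreasing in $j$, and so $p_{j+1}\le J(3p_j+9n_j)/k$. Since $p_0\le Jn$ and $12J\le\sqrt k$, induction gives $p_j\le Jn_j$. The second claim follows from \eqref{eq:total}.
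\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Suppose that a vertex has level $T-\delta$. As $W_J=\emptyset$, Lemma~\ref{lem:growth} with $j=J-1$ and $i=\lambda$ gives a set of $\mu_{J-1}$-weight at least $k$. But the total weight is at most $12Jn_{J-1}<12J\sqrt k<k$.
\end{proof}

\section{Failures are rare}\label{sec:fail}

The networks change as the walk proceeds, in a way that depends on the noise. We deal with this by bounds that hold for every increasing sequence of networks.

\begin{lemma}\label{lem:RM}
Let $H(t)\subseteq H'(t)$ be two increasing families of multigraphs with at most $n+1$ vertices and $n^3$ edges. Let $Q(t)$ and $Q'(t)$ be the projections onto their circulations.
\begin{enumerate}[label=\alph*)]
\item For every flow $\phi$ we have $\sum_e\sup_t\,(Q(t)\phi)(e)^2\lesssim\norm\phi^2\log^2n$.
\item If at most $m$ edges ever belong to $H'(t)\setminus H(t)$, then
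$\sum_e\sup_t\norm{(Q'(t)-Q(t))\one_e}^2\lesssim m\log^3n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The spaces of circulations are nested. So the flows $Q(t)\phi$ are partial sums of a sequence of at most $n^3$ orthogonal flows, whose squared norms add up to at most $\norm\phi^2$. Each partial sum is a sum of $O(\log n)$ dyadic blocks. By the Cauchy--Schwarz inequality, $\sup_t(Q(t)\phi)(e)^2$ is at most $O(\log n)$ times the sum of the squared values at $e$ of all dyadic blocks. After summing over $e$, the blocks of each length contribute at most $\norm\phi^2$.

(b) Adding the $m$ edges one by one writes $Q'(t)-Q(t)$ as a sum of projections with orthogonal ranges. So we may assume that $m=1$. The difference vanishes until the extra edge lies on a cycle of $H'(t)$, and also after that edge enters $H(t)$. Let $\phi$ be the unit flow around the first such cycle. At the times in between, $Q'(t)-Q(t)$ projects onto the span of $z_t\eqdef\phi-Q(t)\phi$, so that
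\[\norm{(Q'(t)-Q(t))\one_e}^2=z_t(e)^2/\norm{z_t}^2 .\]
The quantity $\norm{z_t}^2$ is nonincreasing and lies in $[1,n+1]$. Cut time into $O(\log n)$ intervals, on each of which it changes by a factor of at most $2$. On an interval that starts at $t_0$ we have $z_t=z_{t_0}-Q(t)z_{t_0}$. By (a), each interval contributes $O(\log^2n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fail}]
All processes are stopped at $\tau$, and all suprema are over $t<\tau$. We index vertices and edges by their order of appearance. No two of the martingales $M(e)$ jump together, and each has total jump intensity at most $4T$. Hence a scalar or vector martingale $\sum_e\int\xi^e\,dM(e)$ has predictable quadratic variation at most
\begin{equation}\label{eq:qv}
4T\sum_e\sup_t\norm{\xi^e}^2 .
\end{equation}

\medskip
\textsc{Failures of type (F1).}
If $\phi$ is a unit flow from $x$ to $o$ in $N_j^+$, then $u_j^e(x)=(\phi-Q_j\phi)(e)$. This is the unit current from $x$ to $o$ through $e$, so $\abs{u_j^e(x)}\le1$. Once $x$ is known and has level at least $a_j$, \eqref{eq:res} and \eqref{eq:near} provide such a flow with $\norm\phi^2\le\rho+1$, and it remains one at all later times. We apply Lemma~\ref{lem:RM}(a) to it, and to the corresponding flow for $j-1$ if $j\ge1$. This gives
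\begin{equation}\label{eq:point}
\sum_e\ \sup_{t:\,\ell(x)\ge a_j}v_j^e(x)^2\lesssim\rho\log^2n .
\end{equation}
The integrand of $Y_j(e')$ is $(Q_j\one_{e'})(e)$, to which Lemma~\ref{lem:RM}(a) applies directly. By \eqref{eq:qv} and \eqref{eq:param}, each of the at most $n^4$ martingales in (F1) has predictable quadratic variation at most
\[V=O(J^2T\rho\log^2n)\le\theta^2k^{-1}\log^{O(1)}n .\]
Its jumps are at most $2J$ in absolute value. Freedman's inequality \cite{Freedman}, in the continuous-time form of \cite[Lemma 2.1]{vdG}, says that such a martingale, started at $0$, reaches absolute value $\theta$ with probability at most $2\exp\bigl(-\theta^2/(2V+4J\theta)\bigr)$. This is less than $e^{-\sqrt k}$, and so (F1) has probability $o(1)$.

\medskip
\textsc{Failures of type (F2).}
Fix $1\le j<J$. When an edge of $N_{j-1}$ appears, its ends have level at most $s_{j-1}<a_j$, so $A_j$ starts at $0$ on that edge. On $N_{j-1}$ we have $(Q_j-Q_{j-1})\one_e=-\nabla v_j^e$, and therefore
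\[A_j=\sum_e\int\xi^e\,dM(e),\qquad\text{where }\xi^e\eqdef\nabla\bigl((\zeta_j-1)v_j^e\bigr)\text{ on }N_{j-1}.\]
Let $g\eqdef(\psi_{j-1}-a_j-\delta)_+$ and $\chi\eqdef v_j^e$. Since $\zeta_j=\min(1,g/\delta)$, on each edge we have $\abs{\xi^e}\le\abs{\nabla\chi}+\chi^*\abs{\nabla g}/\delta$. Apply Lemma~\ref{lem:energy} with $j-1$ in place of $j$. For a link $xy\subseteq\Omega$ of order at least $j$, use $\nabla\chi(xy)^2\le2\chi(x)^2+2\chi(y)^2$, and recall that $\mu_{j-1}$ counts such links. As all vertices of $\Omega$ have level at least $a_j$, we obtain
\[
\norm{\xi^e}^2\lesssim(T/\delta)^2\Bigl(\norm{(Q_j-Q_{j-1})\one_e}^2+\sum_{x:\,\ell(x)\ge a_j}\mu_{j-1}(x)\,v_j^e(x)^2\Bigr).
\]

Take the supremum over $t$, and sum over $e$. To bound the first term, compare each of $N_j^+$ and $N_{j-1}^+$ with their union. By Lemma~\ref{lem:count}, at most $Jn_{j-1}$ edges are involved in each comparison. So Lemma~\ref{lem:RM}(b) gives the bound $O(Jn_{j-1}\log^3n)$. For the second term, the monotonicity of the weights, Lemma~\ref{lem:count} and \eqref{eq:point} give the bound $O(Jn_{j-1}\rho\log^2n)$. By \eqref{eq:qv} and \eqref{eq:param}, the expectation of $\norm{A_j}^2$ at time $\tau$ is at most
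\[T\rho\,n_{j-1}\log^{O(1)}n\le\theta^2n_{j-1}k^{-1}\log^{O(1)}n .\]
By Markov's inequality and a union bound over $j$, the probability of (F2) is $o(1)$.
\end{proof}

\end{document}
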